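\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\D}{\mathcal D}

\title{Fixed points of random Baxter permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baxter permutations are a classical family of pattern-avoiding permutations, whose large scale shape is described by the Baxter permuton. We study their fixed points. The number of fixed points of a uniformly random Baxter permutation of size $n$, divided by $\log n$, converges with all moments to a Gamma law. In particular, the proportion of derangements among Baxter permutations tends to zero. We also find the scaling limit of the empirical distribution of the fixed points. On a logarithmic scale they form a Poisson process of clusters near each end of the diagonal.
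\end{abstract}

\maketitle

\section{Introduction}

This paper determines the asymptotic distribution of the fixed points of a random Baxter permutation. A permutation $\sigma$ of $[n]$ is a \emph{Baxter permutation} \cite{Bax} if there are no $i<j<k$ with
\[
\sigma(j+1)<\sigma(i)<\sigma(k)<\sigma(j)\qquad\text{or}\qquad \sigma(j)<\sigma(k)<\sigma(i)<\sigma(j+1).
\]
Dokos and Pak \cite{DP} asked for the limit shape of these permutations. Borga and Maazoun \cite{BM} found their scaling and local limits, and Borga, Holden, Sun and Yu \cite{BHSY} computed the expectation of the scaling limit. Neither limit determines the fixed points. The scaling limit locates $\sigma(i)$ only up to $o(n)$, and the local limit records only the relative order of nearby entries. To our knowledge, even the order of magnitude of the number $\fp(\sigma)$ of fixed points was unknown.

Let $\sigma_n$ be a uniformly random Baxter permutation of $[n]$. We record its fixed points in the two measures
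\[
\Xi_n^-=\frac1{\log n}\sum_{i\le n/2}\ind_{\{\sigma_n(i)=i\}}\,\delta_{\frac{\log i}{\log n}},\qquad
\Xi_n^+=\frac1{\log n}\sum_{i> n/2}\ind_{\{\sigma_n(i)=i\}}\,\delta_{\frac{\log (n+1-i)}{\log n}} .
\]

\begin{theorem}\label{main}
Let $c_1,c_2\in(0,\infty)$ be the constants of Theorem \ref{constants}.
\begin{enumerate}[(a)]
\item The ratio $\fp(\sigma_n)/\log n$ converges, in distribution and with all moments, to the Gamma law with shape $2c_1/c_2$ and scale $c_2$. In particular
\[
\E\,\fp(\sigma_n)\sim 2c_1\log n,\qquad \operatorname{Var}\fp(\sigma_n)\sim 2c_1c_2\log^2 n,\qquad \P(\fp(\sigma_n)=0)\to0 .
\]
\item Let $\Xi=\sum\xi\,\delta_s$, summed over the points $(s,\xi)$ of a Poisson process on $(0,1)\times(0,\infty)$ with intensity
\[
\frac{c_1}{c_2^2s^2}\,e^{-\xi/(c_2s)}\,ds\,d\xi .
\]
Then $(\Xi_n^-,\Xi_n^+)$ converges in distribution to a pair of independent copies of $\Xi$, in the weak topology of finite measures on $[0,1]$.
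\end{enumerate}
\end{theorem}

Part (b) says that the fixed points come in clusters. The clusters lie at distances $n^{s}$ from an end of $[n]$, where the exponents $s$ form a Poisson process of intensity $(c_1/c_2)\,ds/s$. The size of a cluster is asymptotically exponential with mean $c_2s\log n$.

For comparison, the number of fixed points of a uniform permutation is asymptotically Poisson with mean one. For a single forbidden pattern of length three, the means were studied by Elizalde \cite{Eli} and by Miner and Pak \cite{MP}. Hoffman, Rizzolo and Slivken \cite{HRS} found the limit laws for $\mathbf{123}$-avoiding permutations, which have at most two fixed points, and for $\mathbf{231}$-avoiding permutations, which have of order $n^{1/4}$. Vatter \cite{Vat} has asked about the limiting proportion of derangements in larger families. For separable permutations, which form a subfamily of the Baxter permutations, Dougherty-Bliss, Galv\'an, Polley and Shuster \cite{DGPS} conjectured that it is zero.

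The closest earlier results on Baxter permutations are collected in the next theorem, and we use both parts. Let $\mu_\sigma$ be the measure on $[0,1]^2$ that spreads mass $1/n$ uniformly over each square $[\frac{i-1}n,\frac in]\times[\frac{\sigma(i)-1}n,\frac{\sigma(i)}n]$, and put
\[
\rho(t,x,y)=\frac1{t^2}\Big(\Big(\frac{3xy}{2t}-1\Big)e^{-\frac{x^2+y^2-xy}{2t}}+e^{-\frac{(x+y)^2}{2t}}\Big).
\]

\begin{theorem}\label{known}
\begin{enumerate}[(a)]
\item \cite[Theorem 1.9]{BM} The measures $\mu_{\sigma_n}$ converge in distribution, in the weak topology, to a random measure $\mu_B$, the Baxter permuton.
\item \cite{BHSY} For a normalizing constant $c_B$, the measure $\E\mu_B$ has density
\[
p_B(x,y)=c_B\int_{\max(0,x+y-1)}^{\min(x,y)}\int_{\R_+^4}\rho(y-z,l_1,l_2)\rho(z,l_2,l_3)\rho(x-z,l_3,l_4)\rho(1+z-x-y,l_4,l_1)\,dl\,dz .
\]
\end{enumerate}
\end{theorem}

\subsection{The constants and the Baxter permuton}
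The constant $c_1$ measures how likely a point near a corner is to lie on the diagonal. The constant $c_2$ measures how likely two nearby points in the bulk are to lie on a common line of slope one. Below, $F$ is any continuous function on $\R$ whose support is a compact subset of $(0,\infty)$.

\begin{theorem}\label{constants}
\begin{enumerate}[(a)]
\item There are finite measures $\nu_1,\nu_2$ on $(0,\infty)$ such that, as $t\to\infty$,
\begin{align*}
\E F(\sigma_n(t)/t)&\to\nu_1(F)&&\text{if }t=o(n),\\
\E F\big((\sigma_n(i+t)-\sigma_n(i))/t\big)&\to\nu_2(F)&&\text{if }t=o(\min(i,n-i)).
\end{align*}
\item The limits $c_j=\lim_{\delta\downarrow0}\nu_j([1-\delta,1+\delta])/(2\delta)$ exist in $(0,\infty)$, and
\[
c_1=\frac{9c_B}8\int_0^1\int_{\R_+^4}l_1^2l_4^2\,\rho(1-z,l_1,l_2)\rho(z,l_2,l_3)\rho(1-z,l_3,l_4)\,dl\,dz .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The proof obtains both measures by zooming in on $\mu_B$. We do not evaluate $c_2$ in closed form.
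\end{remark}

Theorem \ref{main} is proved by computing moments. A choice of $k$ points cuts the diagram of $\sigma$ into $(k+1)^2$ cells, and the points are all fixed exactly when the sizes of the cells satisfy $k$ linear equations. Section \ref{sec:walks} encodes $\sigma$ by a walk. Section \ref{sec:scales} shows that approximate versions of the equations are asymptotically independent when the distances between the points have different orders. Section \ref{sec:product} proves an exact product formula for the cells, and Section \ref{sec:fixed} uses it to pass from approximate equations to exact ones. Estimates on the walk are proved in the appendix.

Local events are separated from global ones by resampling part of the encoding path within an equivalence class. This technique was used for Dyck paths in \cite[Section 3]{HRS}. The product formula is a discrete, multi-point counterpart of the decomposition into four regions behind Theorem \ref{known}(b).

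We write $\sigma$ for $\sigma_n$, $|\cdot|$ for the supremum norm, and $\N=\{0,1,\dots\}$. Constants $c,C>0$ may change from line to line and may depend on $k$. Asymptotic statements, including $O_\P$ and $o_\P$, hold along every sequence of parameters satisfying their hypotheses, and so hold uniformly.

\section{A bijection between Baxter permutations and quadrant walks}\label{sec:walks}

We use a form of Viennot's encoding \cite{Vie}, which is a restriction of the Fran\c con--Viennot bijection \cite{FV}. Since we need its details, we include the proof.

Call the indices $t\in[n]$ \emph{letters}, and say that $s$ is \emph{below} $t$ if $\sigma(s)<\sigma(t)$. A \emph{hole} at time $t$ is a maximal interval of values outside $\{\sigma(1),\dots,\sigma(t)\}$. The word $W_t$ lists the letters $1,\dots,t$ and the holes from bottom to top, without recording the sizes of the holes.

The letter $t$ \emph{enters} one hole of $W_{t-1}$ and replaces it. It \emph{creates} $\alpha_t\in\{0,1\}$ holes just below itself and $\beta_t\in\{0,1\}$ holes just above itself. The \emph{descendants} of a set of holes are the holes, at the same or later times, that are contained in them.

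Let $S_t=(x_t,y_t)$ count the holes of $W_{t-1}$ below and above the one that $t$ enters. Put $d_t=\ind_{\{\sigma(t+1)<\sigma(t)\}}$, and call $(\alpha_t,\beta_t,d_t)$ the $t$-th \emph{step}.

\begin{lemma}\label{bijection}
A permutation is Baxter if and only if each letter $t+1$ enters the nearest hole of $W_t$ below or above $t$. In that case
\begin{equation}\label{step}
S_{t+1}-S_t=(\alpha_t-d_t,\ \beta_t-1+d_t).
\end{equation}
This gives a bijection between Baxter permutations of $[n]$ and sequences of $n-1$ steps in $\{0,1\}^3$ whose walk goes from $0$ to $0$ within $\N^2$. The relative order of the letters in $[s,t]$ depends only on the steps $s,\dots,t-1$.
\end{lemma}

\begin{proof}
Read the values strictly between $\sigma(t)$ and $\sigma(t+1)$, starting from $\sigma(t)$. A hole is skipped exactly when some unused value comes before some used one. This is precisely an occurrence of a forbidden pattern with $j=t$. Equation \eqref{step} follows.

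Conversely, given the steps, build the words one letter at a time, with $\alpha_n=\beta_n=0$. The condition $S_{t+1}\in\N^2$ says that the requested hole exists, and $S_n=0$ says that no hole remains at the end. To find the order of the letters in $[s,t]$, run the same procedure from time $s$ with infinitely many holes on both sides.
\end{proof}

The holes below and above the latest letter thus form two stacks, and a hole stays in its stack until it is entered.

In the \emph{free model} the steps are independent and uniform on $\{0,1\}^3$, and both stacks are infinite. The increments \eqref{step} are then $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$ with probability $1/8$ each, and $0$ with probability $1/4$. Let $q_t(u,v)$ be the probability that this walk goes from $u$ to $v$ in $t$ steps without leaving $\N^2$. By Lemma \ref{heat}(a), the number of Baxter permutations satisfies
\begin{equation}\label{count}
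B_n=8^{n-1}q_{n-1}(0,0)\asymp 8^nn^{-4}.
\end{equation}

We also need an analogue of the coalescent walks of \cite{BM}. Fix a letter of $W_i$. For $t\ge i$ let $Z_t$ be the number of holes of $W_t$ between that letter and $t$, with a minus sign if $t$ is the lower of the two. Its increment is $\alpha_{t+1}-d_t$ if $Z_t>0$, and $1-d_t-\beta_{t+1}$ if $Z_t<0$. If $Z_t=0$, the increment is $\alpha_{t+1}$ when $d_t=0$ and $-\beta_{t+1}$ when $d_t=1$. So in the free model $Z$ is a \emph{lazy walk}: its increments are independent and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$.

\section{Baxter permutations on separated scales}\label{sec:scales}

We first show that the two ratios in Theorem \ref{constants} depend only on steps at their own scale.

\begin{lemma}\label{hull}
Let $m\to\infty$ with $m=o(\min(i,n-i))$. Fix $\lambda>0$ and put $\Lambda=\lceil\lambda\sqrt m\,\rceil$. Let $I$ be the smallest interval of values containing the $\Lambda$ nearest holes of $W_i$ on each side of the letter $i$. Then
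\[
\max\{|t-i|:\sigma(t)\in I\}=O_\P(m).
\]
\end{lemma}

\begin{proof}
These holes exist with high probability by Lemma \ref{walls}. We show that, for large $K$, they are unlikely to have descendants at time $i+Km$. By Lemma \ref{coupling}(a) we may work in the free model.

Let $u$ and $v$ count the descendants below and above the latest letter. They change only when a descendant is entered, and at these entries $u+v$ performs a lazy walk started from $2\Lambda$. Stop when it reaches $0$ or $Q=\lceil K^{1/8}\sqrt m\,\rceil$. It reaches $Q$ with probability $2\Lambda/Q$, and it visits each $j\ge1$ at most $4j$ times in expectation.

Consider $f=uv/(u+v)\in[0,Q]$, with $f=0$ at the origin. At an entry made with $u,v\ge1$, the increment of $(u,v)$ is symmetric. Taylor's formula then shows that the mean increment of $f$ is at least $-C/(u+v)$. At an entry made with $uv=0$, the mean increment is at least $1/8$, because $\alpha=\beta=1$ gives $f\ge1/2$. By optional stopping, the expected number of entries made with $uv=0$ is at most $CQ$.

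Let $Z$ be the walk attached to the letter just below $I$. Whenever $Z_t=0$ and descendants remain, we have $u=0$, and the next letter enters a descendant with probability $1/2$. So the expected number of zeros of $Z$ before we stop is at most $CQ$. On the other hand, $Z$ is a lazy walk started from $\Lambda$. With probability tending to one as $K\to\infty$, it has at least $K^{1/4}\sqrt m$ zeros by time $i+Km$. Markov's inequality shows that, with probability tending to one, we have stopped by then, and have stopped at $0$.

This handles the letters $t>i$. For $t\le i$, apply the result to the reversal $t\mapsto\sigma(n+1-t)$, which is again a uniform Baxter permutation. Its holes at time $n-i$ are the maximal intervals of $\sigma([i])$. Those inside $I$ are among the $\Lambda$ nearest on each side of the value $\sigma(i+1)$.
\end{proof}

\begin{corollary}\label{local}
Let $m\to\infty$ with $m=o(\min(i,n-i))$.
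\begin{enumerate}[(a)]
\item The values $\sigma(i),\dots,\sigma(i+m)$ lie in an interval whose letters are all within $O_\P(m)$ of $i$. In particular this interval has length $O_\P(m)$.
\item Obtain $\sigma'$ from $\sigma$ by resampling the steps with indices in $(i,i+m)$, conditionally on all other steps. Then $|\sigma-\sigma'|=O_\P(m)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{depth}(a), for large $\lambda$ it is likely that both walks stay within $\Lambda-1$ of $S_i$ during $[i,i+m]$. On this event all these letters land in $I$, which proves (a).

At time $i+m$ the two words agree outside $I$. Inside $I$ they have the same letters, and the same numbers of holes on each side of the latest letter. The later steps are equal, so the final words also agree outside $I$ and have the same set of letters inside $I$. Hence $|\sigma-\sigma'|$ is at most the length of $I$.
\end{proof}

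\begin{lemma}\label{corner}
Let $t\to\infty$ with $t=o(n)$. For every $\epsilon>0$ there is $K$ such that, eventually with probability at least $1-\epsilon$, the variable $F(\sigma(t)/t)$ equals a function of the first $Kt$ and the last $Kt$ steps. This function does not depend on $n$.
\end{lemma}

\begin{proof}
Suppose $F$ vanishes on $[C_0,\infty)$. Put $m=Kt$ and $\theta=\lceil K^{1/4}\sqrt t\,\rceil$. By Lemma \ref{walls}, with probability $1-O(K^{-1/4})$ both coordinates of $S$ are at least $\theta$ throughout $[m,n-m]$. On this event the lowest $\theta$ holes of $W_{m-1}$ are also the lowest $\theta$ holes of $W_{n-m}$, and their sizes are determined by the last $m$ steps. Let $N$ be their total size.

If fewer than $\theta$ holes of $W_{m-1}$ lie below the letter $t$, then $\sigma(t)$ can be read from the first and last $m$ steps. Otherwise $\sigma(t)>N$, and we define our function to be zero. It remains to show that $N\le C_0t$ is unlikely for large $K$.

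By Lemma \ref{depth}(a) we may assume that $u=S_{n-m}$ satisfies $|u|^2\le m\log K$, and that $W_{n-t-1}$ has at most $\theta/2$ holes. If $N\le C_0t$, the number of descendants of our holes then falls by $\theta/2$ within $C_0t$ entries, all made before time $n-t$. In the free model this number is a lazy walk, so that event has probability at most $e^{-c\theta^2/t}\le e^{-c\sqrt K}$.

Given $u$, the steps $n-m,\dots,n-t-1$ have density at most $\max_vq_t(v,0)/q_m(u,0)$ with respect to the free model. Lemma \ref{heat}(a) gives $q_t(v,0)\le Ct^{-5/2}$. Both coordinates of $u$ are at least $\theta$, so it also gives $q_m(u,0)\ge cK^{-C}m^{-5/2}$. Our event therefore has probability at most $CK^Ce^{-c\sqrt K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constants}(a)]
Denote the two expectations by $e_1(n,t)$ and $e_2(n,i,t)$. Corollary \ref{local}(a) and Lemmas \ref{corner} and \ref{coupling} show that each of them changes by $o(1)$ if we change $n$ and $i$ subject to the hypotheses. So for $\epsilon>0$ there is an integer $K$ such that, eventually, they are within $\epsilon$ of $e_1(Kt,t)$ and of $e_2(Kt,i',t)$ for all $i'\in[Kt/3,2Kt/3]$.

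In the latter expectations, replace $\sigma(t)$ by $\sigma(t')$ and $\sigma(i'+t)$ by $\sigma(i'+t')$, where $t\le t'\le(1+\eta)t$. For small $\eta$ this costs at most $\epsilon$, by Corollary \ref{local}(a). Now average over $t'$ and $i'$. Up to $o(1)$ we obtain the expectations, at $\mu=\mu_{\sigma_{Kt}}$, of
\[
\frac K\eta\int\ind_{\{1\le Kx\le1+\eta\}}F(Ky)\,d\mu(x,y)
\]
and
\[
\frac{3K}\eta\iint\ind_{\{1/3\le x\le2/3,\ 1\le K(x'-x)\le1+\eta\}}F(K(y'-y))\,d\mu(x,y)\,d\mu(x',y').
\]
These are bounded continuous functionals on the measures with uniform marginals, so their expectations converge by Theorem \ref{known}(a). As $\epsilon$ was arbitrary, $e_1$ and $e_2$ converge. The limits are positive linear functionals of $F$ with norm at most one, and they define $\nu_1$ and $\nu_2$.
\end{proof}

\begin{lemma}\label{density}
The measure $\nu_1$ has the positive continuous density
\[
r\mapsto\frac{9c_B}8\int_0^{\min(1,r)}\int_{\R_+^4}l_1^2l_4^2\,\rho(r-z,l_1,l_2)\rho(z,l_2,l_3)\rho(1-z,l_3,l_4)\,dl\,dz .
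\]
\end{lemma}

\begin{proof}
Averaging $e_1(n,t)$ over $xn\le t\le2xn$ and using Theorem \ref{known} gives
\[
\nu_1(F)=\lim_{x\downarrow0}\frac1x\int_x^{2x}\int F(r)\,u\,p_B(u,ur)\,dr\,du .
\]
With $s=3xy/(2t)$ we have $\rho(t,x,y)=t^{-2}e^{-(x^2+y^2-xy)/(2t)}(e^{-s}-1+s)$. Hence
\[
0<\rho(t,x,y)\le\tfrac98\,x^2y^2t^{-4}e^{-(x^2+y^2)/(4t)},
\]
and $\rho(t,x,y)\sim\frac98x^2y^2$ as $(t,x,y)\to(1,0,0)$. In the formula for $u\,p_B(u,ur)$, replace $z$ by $uz$ and $l$ by $\sqrt u\,l$. The integrand converges to the one in the statement, and is bounded by a constant multiple of it.

The integral over $l$ in the statement is at most $C\prod_{w}w^{-3/2}z^{-2}\min(w,z)^{5/2}$, where $w$ takes the two values $r-z$ and $1-z$. This is bounded when $r$ stays in a compact subset of $(0,\infty)$. Dominated convergence gives the formula and its continuity.
\end{proof}

\begin{definition}\label{gaps}
Given \emph{marks} $1\le i_1<\dots<i_k\le n$, put $i_0=\sigma(i_0)=0$ and $i_{k+1}=\sigma(i_{k+1})=n+1$. For $0\le a\le k$ let
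\[
g_a=i_{a+1}-i_a,\qquad h_a=\sigma(i_{a+1})-\sigma(i_a).
\]
We call the $g_a$ the \emph{gaps}. Suppose they are distinct and $g_M$ is the largest. For $a\ne M$, the \emph{type} $j(a)$ is $1$ if $g_a$ exceeds every gap on the side of $a$ away from $M$. Otherwise it is $2$.
\end{definition}

The marks are all fixed points exactly when $h_a=g_a$ for all $a\neq M$.

\begin{lemma}\label{factor}
Suppose all gaps tend to infinity, and the ratio of any two of them tends to $0$ or $\infty$. For continuous functions $F_a$ with compact support in $(0,\infty)$,
\[
\E\prod_{a\ne M}F_a(h_a/g_a)\to\prod_{a\ne M}\nu_{j(a)}(F_a).
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $g_a$ be the smallest gap, and choose $T$ with $g_a=o(T)$ and $T=o(g_b)$ for all $b\ne a$. Put $U=F_a(h_a/g_a)$ and let $V$ be the product of the other factors. Delete a mark at one end of the gap $a$, and let $V'$ be the product that corresponds to $V$ for the remaining marks. The deletion does not change the types of the other gaps. On $\{U\ne0\}$ we have $h_a=O(g_a)$, so $U(V-V')\to0$.

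Suppose $0<a<k$, so that $j(a)=2$. Let $\mathcal F$ be generated by the steps outside $[i_a-T,i_a+T)$. Corollary \ref{local}(b) shows that $V'-\E[V'\mid\mathcal F]=o_\P(1)$. Corollary \ref{local}(a) and Lemma \ref{coupling}(a) show that $\E[U\mid\mathcal F]=\E U+o_\P(1)$.

Suppose $a=0$, so that $j(a)=1$. Let $\mathcal F$ be generated by $S_T$ and the steps in $[T,n-T)$. These determine $\sigma(s)$ up to $2T$ for $T\le s\le n-T$, so again $V'-\E[V'\mid\mathcal F]=o_\P(1)$. Lemmas \ref{corner} and \ref{coupling}(b) give $\E[U\mid\mathcal F]=\E U+o_\P(1)$. The case $a=k$ follows by rotating the diagram through a half turn.

In every case $\E[UV]=\nu_{j(a)}(F_a)\,\E V'+o(1)$, and the induction hypothesis applies to $V'$.
\end{proof}

\section{A product formula for marked Baxter permutations}\label{sec:product}

A \emph{marked permutation} is a Baxter permutation of any size $n$, together with marks $i_1<\dots<i_k$ such that $\sigma(i_1)<\dots<\sigma(i_k)$. Its \emph{weight} is $8^{-n}$. Column $a$ is the interval of letters $(i_a,i_{a+1})$, and row $b$ is the interval of values $(\sigma(i_b),\sigma(i_{b+1}))$. The \emph{cell} $(a,b)$ consists of the letters in column $a$ whose values lie in row $b$. Thus column $a$ has $g_a-1$ letters and row $b$ has $h_b-1$.

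\begin{theorem}\label{product}
To each marked permutation one can assign a \emph{frame} $\omega$ and a vector $t=(t_\pi)$ of nonnegative integers, indexed by the \emph{pieces} $\pi$ of $\omega$. The frame gives each piece a cell and two points $u_\pi,v_\pi\in\N^2$, with at most three pieces in each cell. With $\ell_\pi=|u_\pi-v_\pi|$, the following hold.
\begin{enumerate}[(a)]
\item The number of letters in a cell is the sum of $t_\pi$ over its pieces, plus a number in $\{0,1,2,3\}$ determined by $\omega$.
\item For every frame $\omega$ there is a number $\Gamma(\omega)$ such that, for all $t$, the total weight of the marked permutations with data $(\omega,t)$ is
\[
\mu(\omega,t)=\Gamma(\omega)\prod_\pi q_{t_\pi}(u_\pi,v_\pi).
\]
\item Consider $\kappa\ge1$ holes of the same stack, all contained in row $b$. Suppose either that they are all created by letters of the cell $(a,b)$ and are present in $W_{i_{a+1}-1}$, or that they are all present in $W_{i_a}$ and are entered by letters of this cell. Then the cell has a piece with $\ell_\pi\ge\kappa/3-2$.
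\end{enumerate}
\end{theorem}

\begin{proof}
Fix a nonempty cell $(a,b)$, with letters $s_1<\dots<s_A$. We encode it by a walk, and show that this walk can be replaced by any other with the same endpoints and minima.

\smallskip\noindent\emph{Excursions.}
A \emph{row hole} is a hole that meets $[\sigma(i_b),\sigma(i_{b+1})]$. Call the lower side of the cell \emph{open} if $b>a$. In that case the value $\sigma(i_b)$ is unused throughout column $a$. It lies in the lowest row hole, which we call the lower \emph{gate}. Likewise the upper side is open, and has a gate, if $a\le b<k$. All other sides are \emph{closed}. From time $s_1$ on, the two gates are different holes.

A \emph{lower excursion} is a maximal run of consecutive letters in $(s_1,s_A)$ whose values are below the row. Upper excursions are defined in the same way. Let $\xi_j$ be the number of row holes of $W_{s_j}$ below $s_j$. Write $\alpha_j$ for $\alpha_{s_j}$, and put $\tilde d_j=\ind_{\{\sigma(s_{j+1})<\sigma(s_j)\}}$. If a lower excursion follows $s_j$, Lemma \ref{bijection} shows the following.
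\begin{itemize}
\item If the lower side is open, the excursion starts in the gate, so $\xi_j=1$. The letter after the excursion enters the gate above $\sigma(i_b)$. This letter is below $s_j$, so it is $s_{j+1}$. Hence $\tilde d_j=\alpha_{j+1}=1$.
\item If the lower side is closed, then $\xi_j=0$, and hence $\alpha_j=\tilde d_j=0$. The letter after the excursion enters the lowest row hole. This letter is $s_{j+1}$, except that an upper excursion may come first if that hole is the upper gate.
\end{itemize}
The mirror statements hold for upper excursions, and these are always followed by $s_{j+1}$. Indeed, a closed upper side can have excursions only if $b<a$, and then there is no lower gate.

So between $s_j$ and $s_{j+1}$ there is at most one excursion of each kind. Excursions may shrink the gates, but they do not change the list of row holes. The letter $s_{j+1}$ enters a row hole nearest to $s_j$, and therefore
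\[
\xi_{j+1}=\xi_j-\tilde d_j+\alpha_{j+1}.
\]

\smallskip\noindent\emph{The walk of a cell.}
Let $\epsilon_j$ be the indicator of a lower excursion between $s_j$ and $s_{j+1}$, and let $m_j=\epsilon_1+\dots+\epsilon_{j-1}$. Define
\begin{align*}
X_j&=\xi_j-m_j,&\tilde\alpha_j&=\alpha_{j+1}-\epsilon_j&&\text{if the lower side is open},\\
X_j&=\xi_j-\alpha_j+m_j,&\tilde\alpha_j&=\alpha_j+\epsilon_j&&\text{if it is closed}.
\end{align*}
In both cases $\tilde\alpha_j\in\{0,1\}$ and $X_{j+1}-X_j=\tilde\alpha_j-\tilde d_j$. Define $Y_j$ and $\tilde\beta_j$ from the upper side in the same way. Then $(X,Y)$ is a walk of the form \eqref{step}, with the $A-1$ steps $(\tilde\alpha_j,\tilde\beta_j,\tilde d_j)$. The excursions can be located from the walk:
\begin{equation}\label{decode}
m_j=\max\Big(0,\,1-\min_{l\le j}X_l\Big)\ \text{ (open)},\qquad
m_j=\min\Big(m_A,\,\min_{l\ge j}X_l\Big)\ \text{ (closed)}.
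\end{equation}
The first formula holds because $\xi_l\ge1$, with equality just after each excursion. The second holds because $\xi_l-\alpha_l\ge0$, with equality just before each excursion.

\smallskip\noindent\emph{Replacing the walk.}
Take any other sequence of steps, of any length, whose walk has the same start, the same end and the same two coordinate minima. Define new numbers $m_j$ by \eqref{decode}, using the old total $m_A$ in the closed case. They start at $0$, have increments $\epsilon_j\in\{0,1\}$, and end at the old total. Recover $\alpha_j$ and $\xi_j$ from the definitions above. Keep the old first value of $\alpha$ in the open case, and the old last value in the closed case.

In the open case, $\epsilon_j=1$ forces $\xi_j=1$, $\tilde d_j=1$ and $\tilde\alpha_j=0$, so that $\alpha_{j+1}=1$. Moreover $\xi_j\ge1$ throughout, so the gate is created again each time it is entered.

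In the closed case, $\epsilon_j=1$ forces $X_j=m_j$, $\tilde d_j=0$ and $\tilde\alpha_j=1$, so that $\alpha_j=\xi_j=0$. Moreover $\xi_j-\tilde d_j=X_{j+1}-m_{j+1}\ge0$, so a row hole is available whenever one is requested below.

In both cases the final value of $\xi$ is the old one. Treat the upper side in the same way.

Now build a permutation. Keep everything before time $s_1$, and keep the hole that $s_1$ enters. Place the new letters of the cell as prescribed. Insert the old lower excursions, in their old order, where $\epsilon_j=1$, and do the same with the upper excursions. Both kinds are requested at one index only if the lower side is closed and the upper side is open, and then we put the lower one first.

A lower excursion acts only on the holes below the row and on the lower gate. It finds them in the same state as before, and the conditions just checked allow it to start and to end. The same holds for upper excursions, so every step is legal.

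After the last letter of the cell, the list of holes is the old one, with the gates and the latest letter in their old places. We finish with the old remaining steps. These fill corresponding holes in the same way, so the old letters keep their rows and the new letters lie in row $b$. We obtain a marked permutation in which the cell $(a,b)$ has the new walk.

The walks of the other cells have the same steps as before. These steps are determined by the bits $\alpha,\beta$ of the letters of that cell, by the relative order of those letters, and by whether consecutive ones are separated by letters below or above its row. None of these changes. For another cell in column $a$, this uses the fact that the excursions are kept intact and in order, and that two excursions of the same kind are still separated by a letter of $(a,b)$.

We have thus divided the marked permutations in which $(a,b)$ is nonempty into classes. Within a class, the steps of the other cells are fixed, and the walk of $(a,b)$ runs exactly once through all sequences of steps with given endpoints and minima.

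\smallskip\noindent\emph{Frames.}
In the walk of each nonempty cell, single out the step by which $X$ first reaches its minimum, unless it starts there. Do the same for $Y$. The frame records which cells are empty. For the other cells it records these steps, their order, and their locations and that of the endpoint relative to the start.

The at most three remaining stretches of each walk are the pieces, and $t_\pi$ is the number of steps of $\pi$. This proves (a). A coordinate must exceed its minimum before it first reaches it, and must be at least the minimum afterwards. So, given the frame, each piece is an arbitrary walk between two given points in a translate of $\N^2$. Translating back defines $u_\pi$ and $v_\pi$.

Sum over the classes of one cell. This shows that $\mu(\omega,t)$ is the product of $q_{t_\pi}(u_\pi,v_\pi)$ over the pieces of that cell, times a factor that does not depend on these $t_\pi$. This holds for every cell, and (b) follows.

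For (c) we may assume that $\kappa\ge7$, and that the holes are $J_1,\dots,J_\kappa$ from bottom to top in the lower stack. While $J_1$ and $J_2$ are present we have $\xi_j\ge2$. So there is no lower excursion, and $X_j-\xi_j$ varies by at most one. In the first case, $\xi$ rises by at least $\kappa-2$ between the creation of $J_2$ and time $s_A$. In the second, it falls by at least $\kappa-3$ between time $s_1$ and the entry into $J_2$. Hence $X_A-\min X$ or $X_1-\min X$ is at least $\kappa-4$. This displacement is shared among at most three pieces and two steps.
\end{proof}

\section{Fixed points of Baxter permutations}\label{sec:fixed}

Fix $k\ge1$ and a nonzero Lipschitz function $\psi\ge0$ supported in $[1/2,2]$. Choose an index $M$ and integers $1\le G_a\le2n$ for $a\ne M$. Put
\[
G_M=n,\qquad \Pi=\prod_{a\ne M}G_a,\qquad \Psi(g)=\prod_{a\ne M}\psi(g_a/G_a).
\]
Call $G$ \emph{$L$-separated} if any two of the numbers $1,G_0,\dots,G_k$ differ by a factor of at least $L$. For large $L$ the types $j(a)$ are then constant on the support of $\Psi$. For integers $z_a$ with $|z_a|\le G_a/(10k^2)$, let
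\[
R(z)=\sum_g\Psi(g)\,\P(h_a-g_a=z_a\text{ for all }a\ne M).
\]
The sum is over the gap vectors of marks in $[n]$ that satisfy $g_M\ge n/(k+1)$.

\begin{theorem}\label{kpoint}
\begin{enumerate}[(a)]
\item For all $n$ and $G$ we have $R(0)\le C$.
\item As $L\to\infty$, uniformly in $n$ and in $L$-separated $G$,
\[
R(0)=\prod_{a\ne M}\Big(c_{j(a)}\int\psi(x)\frac{dx}x\Big)+o(1).
\]
\end{enumerate}
\end{theorem}

We first deduce the main theorem. The computation resembles the classical one for the number of returns of a planar random walk \cite{ET}, with two constants in place of one.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f^-,f^+\ge0$ be continuous on $[0,1]$, and put $N_n=\Xi_n^-(f^-)+\Xi_n^+(f^+)$. Take $\psi(x)=\max(0,1-|\log_2x|)$. Then $\sum_{l\ge0}\psi(g/2^l)=1$ for $g\ge1$, and $\int\psi(x)\,dx/x=\log2$.

Expand $\E N_n^k$ as a sum over $k$-tuples. Sort the tuples with distinct entries by the index $M$ of their first largest gap, and apply the partition of unity to the other gaps. There are $O(\log^kn)$ dyadic vectors $G$. By Theorem \ref{kpoint}(a), each contributes $O(\log^{-k}n)$. Only $O(\log L\log^{k-1}n)$ of them fail to be $L$-separated, so these are negligible. The same bound for fewer marks shows that tuples with repeated entries are negligible.

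For separated $G$ put $u_a=\log G_a/\log n$. For $a<M$ we have $\log i_{a+1}/\log n=\max_{b\le a}u_b+o(1)$, and the symmetric statement holds at the other end. The $u_a$ lie on a grid of mesh $\log2/\log n$. Let $n\to\infty$ and then $L\to\infty$. Theorem \ref{kpoint}(b) gives
\[
\frac{\E N_n^k}{k!}\to\sum_{M=0}^kb_M(f^-)\,b_{k-M}(f^+),\qquad
b_M(f)=\int_{[0,1]^M}\prod_{a=0}^{M-1}c_{j(a)}f\Big(\max_{b\le a}u_b\Big)\,du,
\]
where $j(a)=1$ exactly when $u_a$ exceeds all earlier coordinates.

Group the coordinates according to these records. A record of value $s$, followed by $l$ smaller coordinates, contributes $c_1f(s)(c_2sf(s))^l\,ds$. The records occur in increasing order. Hence, for small $\lambda$,
\[
\sum_{M\ge0}b_M(f)\lambda^M=\exp\Big(\int_0^1\frac{c_1\lambda f(s)}{1-c_2\lambda sf(s)}\,ds\Big)=\E\, e^{\lambda\Xi(f)},
\]
where the last step is the exponential formula for Poisson processes.

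So the moments of $N_n$ converge to those of $\Xi^-(f^-)+\Xi^+(f^+)$, with $\Xi^\pm$ independent copies of $\Xi$. This law has an exponential moment, so $N_n$ also converges in distribution. Convergence for all $f^\pm$ is equivalent to (b). For $f^\pm=1$ the moment generating function of the limit is $(1-c_2\lambda)^{-2c_1/c_2}$, which gives (a).
\end{proof}

We now prepare the proof of Theorem \ref{kpoint}. By Theorem \ref{product}(a), for a fixed frame the size and the vectors $g,h$ are affine functions of $t$. Let $\D(z)$ be the set of pairs $(\omega,t)$ of size $n$ such that $g_M\ge n/(k+1)$ and
\[
G_a/4\le g_a\le4G_a,\qquad h_a-g_a=z_a\qquad(a\ne M).
\]
In the event defining $R(z)$ all $h_a$ are positive, so the marks have increasing values. Therefore
\begin{equation}\label{Rsum}
R(z)=\frac{8^n}{B_n}\sum_{\D(z)}\Psi(g)\,\mu(\omega,t).
\end{equation}

For a piece $\pi$ in column $a$ let $r_\pi=1+t_\pi+\min(\ell_\pi^2,G_a)$, and define
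\[
\bar\mu(\omega,t)=\prod_\pi\frac1{r_\pi}\Big(\frac{1+t_\pi}{r_\pi}\Big)^\gamma\sum_{t':\ 2r_\pi\le t'_\pi\le3r_\pi}\mu(\omega,t'),
\]
where $\gamma\in(0,1/10]$ is the exponent in Lemma \ref{heat}(c). Apply that lemma to each factor in Theorem \ref{product}(b). We get
\begin{equation}\label{smooth}
\mu(\omega,t)\le C\bar\mu(\omega,t),\qquad|\mu(\omega,t+w)-\mu(\omega,t)|\le C\delta^\gamma\bar\mu(\omega,t)
\end{equation}
whenever $\delta\le1/2$ and $|w_\pi|\le\delta(1+t_\pi)$ for all $\pi$.

Regard a piece in the cell $(a,b)$ as an edge from $a$ to $b$ on the vertex set $\{0,\dots,k\}$. Let $\tau(t)$ be the maximum of $\prod(1+t_\pi)$ over the sets of pieces that form a forest when directions are ignored.

\begin{lemma}\label{upper}
We have $\displaystyle\sum_{\D(z)}\bar\mu(\omega,t)\big(1+\Pi/\tau(t)\big)^\gamma\le Cn^{-4}$.
\end{lemma}

\begin{lemma}\label{flat}
For every $\epsilon>0$ there are $\delta>0$ and $L$ such that $|R(z)-R(0)|\le\epsilon$ whenever $G$ is $L$-separated and $|z_a|\le\delta G_a$ for all $a\ne M$.
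\end{lemma}

\begin{lemma}\label{positive}
For all small $\delta>0$ we have $\nu_2([1-\delta,1+\delta])\ge c\delta$.
\end{lemma}

These lemmas are proved in the three subsections below.

\begin{proof}[Proof of Theorems \ref{kpoint} and \ref{constants}(b)]
Theorem \ref{kpoint}(a) follows from \eqref{count}, \eqref{Rsum}, \eqref{smooth} and Lemma \ref{upper}. The claims about $c_1$ follow from Lemma \ref{density}.

Let $\phi$ be an even Lipschitz probability density, supported in $[-1,1]$ and nonincreasing on $[0,1]$. Sum $R(z)$ against the weights $\prod_{a\ne M}(\delta G_a)^{-1}\phi(z_a/(\delta G_a))$, whose total tends to one as $L\to\infty$. The result is
\[
\sum_g\Psi(g)\,\E\prod_{a\ne M}\frac1{\delta G_a}\,\phi\Big(\frac{h_a-g_a}{\delta G_a}\Big).
\]
For fixed small $\delta$, the functions $r\mapsto\phi((r-1)x/\delta)$ with $x\in[1/2,2]$ form a compact family, so Lemma \ref{factor} applies uniformly to them. As $L\to\infty$, the sum is therefore $\prod_{a\ne M}I_{j(a)}(\delta)+o(1)$, where
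\[
I_j(\delta)=\frac1\delta\iint\psi(x)\,\phi\Big(\frac{(r-1)x}\delta\Big)\,\nu_j(dr)\,dx .
\]
Lemma \ref{flat} now gives
\begin{equation}\label{double}
\lim_{\delta\downarrow0}\ \limsup_{L\to\infty}\Big|R(0)-\prod_{a\ne M}I_{j(a)}(\delta)\Big|=0 .
\end{equation}

By Lemma \ref{density}, $I_1(\delta)\to c_1\int\psi(x)\,dx/x>0$. Take $k=M=2$ and $G_1<G_0$. Since $R(0)$ does not depend on $\delta$, \eqref{double} shows that $I_1(\delta)I_2(\delta)$ is Cauchy as $\delta\downarrow0$. So $I_2(\delta)$ has a finite limit.

Write $m(\delta)=\nu_2([1-\delta,1+\delta])$. Choose $\psi$ supported in $[1,1+\eta]$, and $\phi$ constant on $[\eta-1,1-\eta]$. Then
\[
\frac1{2\delta}\,m\Big(\frac{1-\eta}{1+\eta}\,\delta\Big)\le\frac{I_2(\delta)}{\int\psi}\le\frac{m(\delta)}{2\delta(1-\eta)} .
\]
Letting $\delta\downarrow0$ and then $\eta\downarrow0$ shows that $c_2=\lim m(\delta)/(2\delta)$ exists and is finite. It is positive by Lemma \ref{positive}.

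Finally, $\phi$ is a mixture of uniform densities on symmetric intervals. Hence $I_2(\delta)\to c_2\int\psi(x)\,dx/x$ for every $\psi$, and \eqref{double} proves Theorem \ref{kpoint}(b).
\end{proof}

\subsection{Proof of Lemma \ref{upper}}

We use twice the following property of the greedy algorithm. Take finitely many vectors with positive weights, and positive numbers $\lambda_1,\dots,\lambda_l$. Suppose that, for each $\lambda$, the vectors of weight at least $\lambda$ span a space of dimension at least $\#\{i:\lambda_i\ge\lambda\}$. Then there are $l$ linearly independent vectors whose weights have product at least $\prod\lambda_i$.

Expand $\bar\mu$ and exchange the two sums. Fix a pair $(\omega,t')$ that occurs. Every $t$ that leads to it satisfies $t_\pi\le t'_\pi$ and $r_\pi\asymp t'_\pi$. Since $r_\pi\le CG_a$ in column $a$, the gaps $g'$ of $(\omega,t')$ satisfy $g'_a\asymp G_a$ for all $a$.

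\smallskip\noindent\emph{Counting the vectors $t$.}
View the cell sizes of $(\omega,t)$ as a flow on $\{0,\dots,k\}$. Its total over all edges is $n-k$, and its divergence is $g-h$. Decompose it into simple paths and directed cycles, with loops counted as cycles. By the bound on $z$, the paths account for at most $n/5$ of the total. So for large $n$ there is a directed cycle of pieces, each with $t'_\pi\ge t_\pi\ge cn$.

Give a piece in the cell $(a,b)$ the vector $(e_b-e_a,1)$ and the weight $1+t'_\pi\le Cn$. This vector is the change in $h-g$ and in the size when $t_\pi$ increases by one. The span of the vectors of the cycle contains $(0,1)$. Apply the greedy property to the number $cn$ together with the weights of a maximal forest, truncated at $cn$. It gives independent vectors whose weights have product at least $cn\tau(t')$.

The equations defining $\D(z)$ determine the corresponding coordinates of $t$ from the others. So at most $C\prod_\pi t'_\pi/(n\tau(t'))$ vectors $t$ lead to $t'$.

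By testing $\tau(t)$ on a forest that is maximal for $t'$, we also have
\[
\big(1+\Pi/\tau(t)\big)^\gamma\prod_\pi\Big(\frac{1+t_\pi}{r_\pi}\Big)^\gamma\le C\big(1+\Pi/\tau(t')\big)^\gamma .
\]
The sum in the lemma is therefore at most
\begin{equation}\label{free}
\frac C{n\Pi}\sum_{(\omega,t'):\ g'\asymp G}\mu(\omega,t')\big(1+\Pi/\tau(t')\big)^{1+\gamma}.
\end{equation}
No equation on the values of the marks remains in this sum.

\smallskip\noindent\emph{A lower bound for $\tau(t')$.}
Take a marked permutation with data $(\omega,t')$, and define its depths $D_a$ and its oscillation parameter $\Theta$ as in Lemma \ref{depth}. Let $a\ge1$, and suppose that $D_a$ exceeds a large constant.

There are $D_a$ holes of one stack that are present in $W_{i_a-1}$ and are entered during $(i_a,i_{a+1}]$. Discard those that contain the value of a mark or were created by a mark. There are at most $2k$ of these. Each remaining hole lies in one row, along with the letters that create and enter it. So there are $a'<a$, a row $b$, and $\kappa\ge cD_a$ of these holes that are created in the cell $(a',b)$ and entered in the cell $(a,b)$.

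The walk $S$ oscillates by at least $\kappa-2$ in both columns, so $\kappa^2\le C\Theta\min(G_a,G_{a'})$. By Theorem \ref{product}(c) and the definition of $r_\pi$, each of the two cells has a piece with $t'_\pi\ge cD_a^2/\Theta$. Their vectors $e_b-e_{a'}$ and $e_b-e_a$ have difference $e_a-e_{a'}$. Since $a'<a$, these differences are linearly independent as $a$ varies. Independent edge vectors form a forest, so the greedy property gives
\[
\tau(t')\ge c\,\Theta^{-k}\prod_{a=1}^k(1+D_a)^2 .
\]

By \eqref{telescope}, the numbers $\hat g_a$ formed from $g'$ have product comparable to $\Pi$. Since $1+\gamma<5/4$, Lemma \ref{depth} and H\"older's inequality give
\[
\E\Big(1+\Pi\,\Theta^k\prod_{a=1}^k(1+D_a)^{-2}\Big)^{1+\gamma}\le C
\]
for each fixed gap vector $g'$. By \eqref{count}, each $g'$ therefore contributes at most $Cn^{-4}$ to the sum in \eqref{free}. There are $O(n\Pi)$ choices of $g'$, and the lemma follows.\qed

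\subsection{Proof of Lemma \ref{flat}}

A \emph{basis} $B$ of a frame consists of one piece $\pi_a$ for each $a$. For $a\ne M$ we require that $\pi_a$ join $a$, in either direction, to a vertex $p(a)$ with $G_{p(a)}>G_a$. We require that $\pi_M$ lie in the cell $(M,M)$. The pieces $\pi_a$ with $a\ne M$ then form a spanning tree rooted at $M$. Call $B$ \emph{$\eta$-good} if $t_{\pi_a}\ge\eta G_a$ for all $a$.

We choose $\eta$ small, and then $\delta$ small and $L$ large in terms of $\eta$. We claim that for a suitable constant $C'$, every $(\omega,t)\in\D(z)$ with $\tau(t)\ge C'\eta\Pi$ has a $2\eta$-good basis.

To see this, complete a maximal forest to a spanning tree with artificial edges of weight one, and root it at $M$. The edge between $a$ and its parent $p(a)$ has weight at most $C\min(G_a,G_{p(a)})$. The product of the weights is at least $C'\eta\Pi$, so each of these edges has weight at least $3\eta G_a$ if $C'$ is large. For large $L$ it follows that the edge is a piece with $t_\pi\ge2\eta G_a$. It also follows that $G_{p(a)}\ge c\eta G_a$, and hence $G_{p(a)}>G_a$ by separation. Finally, the cell $(M,M)$ has at least $n/2$ letters, so it has a piece with $t_\pi\ge n/7$. This proves the claim.

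Let $\zeta$ be the continuous function that equals $0$ on $(-\infty,1]$, equals $1$ on $[2,\infty)$, and is linear in between. Order the boundedly many bases of each frame, and put
\[
\zeta_B=\prod_a\zeta\Big(\frac{t_{\pi_a}}{\eta G_a}\Big),\qquad\chi_B=\zeta_B\prod_{B'<B}(1-\zeta_{B'}).
\]
Then $\sum_B\chi_B\le1$, with equality if some basis is $2\eta$-good. By the claim and Lemma \ref{upper}, inserting the factor $\sum_B\chi_B$ in \eqref{Rsum} changes $R(z)$ and $R(0)$ by $O(\eta^\gamma)$.

Fix $\omega$ and $B$. There is a unique integer vector $w$, supported on $B$, that preserves the size and changes $h_a-g_a$ by $z_a$ for each $a\ne M$. For $a\ne M$, the entry $w_{\pi_a}$ is, up to sign, the sum of $z$ over the subtree at $a$. The entry $w_{\pi_M}$ restores the size. Hence $|w_{\pi_a}|\le C\delta G_a$ for all $a$.

Translation by $w$ maps the integer solutions of the equations for $0$ bijectively onto those for $z$. If $\chi_B\Psi\mu$ is nonzero at $t$ or at $t+w$, then $(\omega,t)\in\D(0)$ and $B$ is $(\eta/2)$-good at $t$. So $|w_\pi|\le C(\delta/\eta)t_\pi$ for all $\pi$.

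The translation therefore changes $\chi_B\Psi$ by $O(\delta/\eta)$. By \eqref{smooth}, it changes $\mu$ by $O((\delta/\eta)^\gamma)\bar\mu(\omega,t)$. Summing with Lemma \ref{upper} gives
\[
|R(z)-R(0)|\le C\eta^\gamma+C(\delta/\eta)^\gamma ,
\]
which proves the lemma.\qed

\subsection{Proof of Lemma \ref{positive}}

Take $k=2$, and let $m\to\infty$ with $m=o(N)$. Consider the sizes and marks with
\[
N\le n\le2N,\qquad N/4\le i_1\le N/2,\qquad m\le g_1\le2m .
\]
Let $Z$ be the walk attached to the letter $i_1$. By Lemma \ref{coupling}(a) and Donsker's theorem, with probability at least $c$ it is negative at half or more of the times in $(i_1,i_2)$ and satisfies $Z_{i_2}\ge\sqrt m$. By Corollary \ref{local}(a) we may also require $h_1\le C_0m$, for a constant $C_0\ge2$. On this event the marks have increasing values. The resulting marked permutations have total weight at least $cmN^{-2}$.

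In each of them the cell $(1,0)$ has at least $m/3$ letters. The $Z_{i_2}$ holes between the marks are entered by letters of the cell $(2,1)$. By Theorem \ref{product}, each of these two cells has a piece with
\[
1+t_\pi+\ell_\pi^2\ge cm,\qquad t_\pi\le C_0m .
\]

Put $m'=4C_0m$. Increase $t_\pi$ by $s$ for the first piece and by $s'$ for the second, where $s,s'\in[m',2m']$. By Lemma \ref{heat}(c), this multiplies $\mu(\omega,t)$ by at least a constant. It leaves $i_1$ unchanged, adds $s$ to $g_1$, and adds $s'$ to $h_1$. For a proportion at least $c\delta$ of the pairs $(s,s')$, the result satisfies $|h_1-g_1|\le\delta m'\le\delta g_1$.

For fixed $(s,s')$ the map on pairs $(\omega,t)$ is at most nine-to-one. Average over $(s,s')$. We find that the marked permutations with
\[
N\le n\le3N,\qquad N/4\le i_1\le N/2,\qquad m'\le g_1\le3m',\qquad|h_1/g_1-1|\le\delta
\]
have total weight at least $c\delta mN^{-2}$. By \eqref{count} and Theorem \ref{constants}(a), their weight is at most $CmN^{-2}\big(\nu_2([1-\delta,1+\delta])+o(1)\big)$.\qed

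\appendix
\section{Technical lemmas}

The function $H(x,y)=(x+1)(y+1)(x+y+2)$ is harmonic for the free walk, and it vanishes when $x=-1$ or $y=-1$. So $p(u,v)=q_1(u,v)H(v)/H(u)$ defines a Markov chain on $\N^2$, which we call the \emph{$H$-chain}. It is reversible with respect to $H^2$. We estimate $q_t$ through a Harnack inequality for this chain, a method used for finite domains in \cite{DHS}.

We use the following results of Delmotte \cite[Theorem 1.7 and Proposition 4.1]{Del}. Consider a reversible chain on a connected graph with a loop at every vertex, whose transition probabilities along edges are bounded below. Let $V(u,R)$ be the reversible measure of the ball $B(u,R)$ in the graph distance $d$. Assume volume doubling, that is, $V(u,2R)\le CV(u,R)$. Assume also the Poincar\'e inequality: the weighted sum of squared deviations of a function from its mean on $B(u,R)$ is at most $CR^2$ times its Dirichlet energy on $B(u,2R)$. Then the following hold.
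\begin{itemize}
\item For $d(u,v)\le t$, the density of $p_t(u,\cdot)$ at $v$ with respect to the reversible measure lies between $cV(u,\sqrt t)^{-1}e^{-Cd(u,v)^2/t}$ and $CV(u,\sqrt t)^{-1}e^{-cd(u,v)^2/t}$.
\item Let $R\ge2$, and let $f\ge0$ solve the heat equation on $[0,4R^2]\times B(v,2R)$. Its maximum on $[R^2,2R^2]\times B(v,R)$ is at most $C$ times its minimum on $[3R^2,4R^2]\times B(v,R)$.
\item On the latter set, $|f(j,u)-f(j',u')|\le C\big((|j-j'|+d(u,u')^2)/R^2\big)^\gamma\max f$ for some $\gamma>0$. We may take $\gamma\le1/10$.
\end{itemize}

Put $w_t(u)=H(u)/H(u+(\sqrt t,\sqrt t))$. This function is nondecreasing in each coordinate of $u$, and
\begin{equation}\label{wbound}
w_t(u)\le C\min\big(1,(1+|u|^2)/t\big)^{3/2},\qquad w_t(0)\asymp t^{-3/2}.
\end{equation}

\begin{lemma}\label{heat}
\begin{enumerate}[(a)]
\item For $t\ge1$ we have $q_t(u,v)\le Ct^{-1}w_t(u)w_t(v)e^{-c|u-v|^2/t}$. If $|u-v|\le t/2$, the reverse inequality holds with $c$ and $C$ exchanged.
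\item If $T\to\infty$, $T'\sim T$, $|u-v|=O(\sqrt T)$ and $|u-u'|=o(\sqrt T)$, then
\[
q_{T'}(u',v)/H(u')\sim q_T(u,v)/H(u).
\]
\item Fix $K\ge3$. Suppose $t\ge0$, $1+t\le r\le1+t+|u-v|^2$, $2r\le t'\le Kr$ and $|s|\le(1+t)/2$. Then, with $C$ depending on $K$,
\[
q_t(u,v)\le C\Big(\frac{1+t}r\Big)^\gamma q_{t'}(u,v),\qquad|q_{t+s}(u,v)-q_t(u,v)|\le C\Big(\frac{|s|}r\Big)^\gamma q_{t'}(u,v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The $H$-chain has loops, and its transition probabilities are bounded below. We have $V(u,R)\asymp R^2H(u+(R,R))^2$ for $R\ge1$, which gives doubling.

For the Poincar\'e inequality let $Q=\{v\in\N^2:|v-u|\le R\}$, so that $B(u,R)\subset Q\subset B(u,2R)$. Any $v,v'\in Q$ are joined in $Q$ by a path with one horizontal and one vertical segment, along which $H\ge\min(H(v),H(v'))$. These paths have length $O(R)$, and each edge lies on $O(R^3)$ of them. By Cauchy--Schwarz,
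\[
\sum_{v,v'\in Q}H(v)^2H(v')^2(f(v)-f(v'))^2\le CR^4\max_QH^2\sum_{v,v'\in Q,\ v\sim v'}H(v)^2(f(v)-f(v'))^2 .
\]
Dividing by $\sum_QH^2\asymp R^2\max_QH^2$ gives the Poincar\'e inequality.

The density of the $H$-chain is $q_t(u,v)/(H(u)H(v))$. By doubling, we may replace $V(u,\sqrt t)$ in the Gaussian bounds by its geometric mean with $V(v,\sqrt t)$. This proves (a).

For (b), apply the H\"older estimate to $(j,u')\mapsto q_j(u',v)/H(u')$ with $R=c\sqrt T$. By (a), its maximum on the cylinder is at most a constant times its value at $(T,u)$.

If $r$ is bounded, (c) follows from $q_{j+1}\ge q_j/4$. Otherwise put $R=c\sqrt r$ with $c$ small, and let $f(j,v')=q_j(u,v')/H(v')$, extended by zero to $j<0$. This solves the heat equation except at $(0,u)$. Either $1+t\ge r/2$ or $|u-v|^2\ge r/2$. In both cases $f$ is a solution on $[t/2-1-8R^2,\infty)\times B(v,4R)$. Since $t'\ge3(1+t)/2+r/2$, a bounded chain of Harnack inequalities gives
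\[
f\le Cf(t',v)\quad\text{on }[t/2-1-4R^2,\ 3(1+t)/2]\times B(v,2R).
\]
This proves the first bound in (c) if $1+t>R^2$, and the second if $|s|>R^2$. In the remaining cases use the H\"older estimate. For the first bound compare time $t$ with time $-1$, where $f$ vanishes. For the second compare it with time $t+s$.
\end{proof}

Fix marks $i_1<\dots<i_k$, with no condition on their values. Window $a$ is $[i_a,i_{a+1}]\cap[n]$. For $a\ge1$ put $\hat g_a=\min(g_a,\max_{b<a}g_b)$. By induction on $k$,
\begin{equation}\label{telescope}
\prod_{a=1}^k\hat g_a=\frac{g_0g_1\cdots g_k}{\max_ag_a}.
\end{equation}

\begin{lemma}\label{depth}
Let $O_a$ be the diameter of the range of $S$ on window $a$, and let $\Theta=1+\max_aO_a^2/g_a$. For $a\ge1$ let $D_a$ be the maximum of $\max(x_{i_a}-x_t,\ y_{i_a}-y_t)$ over $t$ in window $a$. Then, uniformly in $n$ and in the marks,
\begin{enumerate}[(a)]
\item $\E\,\Theta^p\le C_p$ for every $p$;
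\item $\E\prod_{a=1}^k\big(\hat g_a/(1+D_a)^2\big)^{5/4}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_a=S_{i_a}$ and $u_0=u_{k+1}=0$, and let $\Theta_0=1+\max_a|u_{a+1}-u_a|^2/g_a$. We claim that for any $J\subset\{1,\dots,k\}$ and integers $L_a\ge1$,
\begin{equation}\label{depthtail}
\E\big[\Theta_0^p;\ D_a<L_a\text{ for all }a\in J\big]\le C_p\prod_{a\in J}(L_a^2/\hat g_a)^{3/2}.
\end{equation}

If $D_a<L_a$, then in window $a$ the walk stays in a translate of $\N^2$ contained in $\N^2$. Relative to its corner, the walk starts at $u'_a$, the coordinatewise minimum of $u_a$ and $(L_a,L_a)$. For $a\notin J$ put $u_a'=u_a$. By Lemma \ref{heat}(a) and the monotonicity of $w$, the free probability of the admissible paths in window $a$ is at most
\[
Cg_a^{-1}w_{g_a}(u'_a)\,w_{g_a}(u_{a+1})\,e^{-c|u_{a+1}-u_a|^2/g_a}.
\]
This also holds for the two end windows, which have $g_a-1$ steps.

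We have $|u_a|^2\le C\Theta_0\max_{b<a}g_b$. So \eqref{wbound} and \eqref{telescope} give
\[
\prod_{a=0}^kw_{g_a}(u'_a)\le C\Theta_0^Cg_0^{-3/2}\prod_{a=1}^k\Big(\frac{\hat g_a}{g_a}\Big)^{3/2}\prod_{a\in J}\Big(\frac{L_a^2}{\hat g_a}\Big)^{3/2}\le C\Theta_0^Cn^{-3/2}\prod_{a\in J}\Big(\frac{L_a^2}{\hat g_a}\Big)^{3/2}.
\]
The same argument from the other end gives $\prod_aw_{g_a}(u_{a+1})\le C\Theta_0^Cn^{-3/2}$. The powers of $\Theta_0$ can be absorbed into the Gaussian factors. The sum of $\prod_ag_a^{-1}e^{-c|u_{a+1}-u_a|^2/g_a}$ over $u_1,\dots,u_k$ is $O(1/n)$. Dividing by $q_{n-1}(0,0)\asymp n^{-4}$ proves \eqref{depthtail}.

Taking $J=\emptyset$ gives $\E|S_t-S_s|^{2p}\le C_p|t-s|^p$ for all $p$, and (a) follows by dyadic chaining.

For (b), the factors with $(1+D_a)^2\ge\hat g_a$ are at most one. For the others, split according to the dyadic size $L_a$ of $1+D_a$. By \eqref{depthtail} the expectation is bounded by sums of products of the terms $(L_a^2/\hat g_a)^{3/2-5/4}$ over dyadic $L_a\le C\sqrt{\hat g_a}$. These sums are bounded.
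\end{proof}

\begin{lemma}\label{walls}
For integers $\theta\ge1$ and $1\le m\le n/2$,
\[
\P\big(\min(x_t,y_t)<\theta\text{ for some }t\in[m,n-m]\big)\le C\theta/\sqrt m .
\]
\end{lemma}

\begin{proof}
The law of $S$ is invariant under reversing time and under exchanging the coordinates. So it is enough to consider $x_t$ for $m\le t\le n'=\lceil n/2\rceil$. On $[1,n']$, the density of $S$ with respect to the $H$-chain started at $0$ is
\[
\frac{q_{n-n'}(S_{n'},0)\,H(0)}{H(S_{n'})\,q_{n-1}(0,0)},
\]
which is bounded by Lemma \ref{heat}(a).

Start the $H$-chain at $(x,y)$ with $x\ge\theta$. The function $H(x-\theta,y)$ is harmonic for the free walk killed outside $\{x\ge\theta,\ y\ge0\}$, and it is at most $H(x,y)$. So the chain stays in that set forever with probability at least
\[
H(x-\theta,y)/H(x,y)\ge1-2\theta/(x+1).
\]
Finally, Lemma \ref{heat}(a) shows that $1/(x_m+1)$ has mean $O(m^{-1/2})$ under the $H$-chain.
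\end{proof}

\begin{lemma}\label{coupling}
Let $m\ge1$ and $m=o(T)$.
\begin{enumerate}[(a)]
\item Suppose $2T\le\min(i,n-i)$. Given the steps outside $[i-T,i+T)$, the law of the steps in $[i-m,i+m)$ is within $o_\P(1)$ of the uniform law in total variation.
\item Suppose $4T\le n$. Given $S_T$ and the steps in $[T,n-T)$, the joint law of the first $m$ and the last $m$ steps is within $o_\P(1)$ in total variation of a law that depends only on $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may also condition on all steps before $i-m$. Put $u=S_{i-m}$ and $v=S_{i+T}$. By Lemma \ref{depth}(a), $|u-v|=O_\P(\sqrt T)$. By Lemma \ref{walls}, both coordinates of $u/\sqrt m$ tend to infinity in probability.

A sequence of $2m$ steps that stays in $\N^2$ and has displacement $\Delta$ has conditional probability
\[
8^{-2m}\,q_{T-m}(u+\Delta,v)/q_{T+m}(u,v).
\]
For sequences whose range is $O(\sqrt m)$, the ratio tends to one by Lemma \ref{heat}(b), since $H(u+\Delta)\sim H(u)$. Such sequences carry all but an arbitrarily small part of the uniform law. This proves (a).

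In (b) the two ends are conditionally independent. The density of the first $m$ steps with respect to the $H$-chain is
\[
\frac{q_{T-1-m}(S_{m+1},S_T)/H(S_{m+1})}{q_{T-1}(0,S_T)/H(0)} .
\]
Here $|S_T|=O_\P(\sqrt T)$, and $|S_{m+1}|=O_\P(\sqrt m)$ under the $H$-chain. So the density tends to one by Lemma \ref{heat}(b). Reversing time handles the last $m$ steps.
\end{proof}

\end{document}
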